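\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2cm]{geometry}

\newtheorem{Teo}{Theorem}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\lExt}{\mathcal{E}xt}
\newcommand{\lHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Sing}{Sing}

\title[Components of moduli of rank 2 sheaves on $\PP^3$]{The irreducible components of the moduli scheme of semistable rank 2 sheaves with $c_1=0$, $c_2=3$, $c_3\ge0$ on $\PP^3$}
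\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We prove that the Gieseker--Maruyama moduli scheme $\MM(3)$ of semistable rank 2 sheaves on $\PP^3$ with $c_1=0$, $c_2=3$, $c_3=0$ has exactly eleven irreducible components. For exactly four of them the general sheaf has singularities of mixed dimension. We also list the components for every positive $c_3$. All these components are generically reduced, and this is sharp. Elementary transformations along double lines give generically non-reduced components, with singularities of mixed dimension, for $c_2=3$ and every negative even $c_3$, and for $c_3=0$ and every $c_2\ge4$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We write $\MM(0,k,2n)$ for the moduli scheme of Gieseker semistable rank 2 sheaves on $\PP^3$ with Chern classes $(0,k,2n)$, and $\RR(0,k,2n)$ for its open subscheme of stable reflexive sheaves. Put $\MM(k)=\MM(0,k,0)$ and $\OO=\OO_{\PP^3}$. A sheaf $E$ has \emph{singularities of mixed dimension} if the set $\Sing(E)$ where it is not locally free has both a curve and an isolated point among its components.

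Eleven irreducible components of $\MM(3)$ are known. In the following list each symbol denotes the closure of the family obtained from general data, $l$ is a line, and $W$ is a set of $s$ distinct points.
\begin{enumerate}[(i)]
\item The instanton component $\II$ and the Ein component $\mathcal N$, whose general sheaves are locally free (Ellingsrud and Str{\o}mme \cite{ES}).
\item The component $\mathcal C$ of kernels of epimorphisms $2\OO\to L$, where $L$ is a line bundle of degree 6 on a smooth plane cubic (Jardim, Markushevich and Tikhomirov \cite{JMT}).
\item The components $\TT(s)$, $1\le s\le4$, of kernels of epimorphisms $F\to\OO_W$, where $F\in\RR(0,3,2s)$ \cite{JMT}.
\item The components $\XX(p,s)$, $(p,s)=(1,0),(2,0),(2,1)$, of kernels of epimorphisms $F\to\OO_l(p+1-s)\oplus\OO_W$, where $F\in\RR(0,2,2p)$. That these are components is the main theorem of Ivanov and Tikhomirov \cite{IT}.
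\item The component $\YY$ of kernels of epimorphisms $F\to\OO_C(2)$, where $C$ is a smooth conic and $F\in\VV$ (Ivanov \cite{Iv}). Here $\VV$ is the family of reflexive sheaves given by exact triples
\begin{equation}\label{V}
0\longrightarrow\OO(-2)\xrightarrow{(x,y,q)}2\OO(-1)\oplus\OO\longrightarrow F\longrightarrow0
\end{equation}
for which $Z_F=\{x=y=q=0\}$ is a scheme of length 2.
\end{enumerate}
Our main result, Theorem \ref{main}, says that this list is complete. In particular, the three components of \cite{IT} and the component $\YY$ are the only components of $\MM(3)$ with singularities of mixed dimension. The theorem also determines the components of $\MM(0,3,2n)$ for all $n>0$.

The problem of enumerating the components of $\MM(k)$ for small $k$ was raised in \cite{JMT}. The answer was known for $k\le2$, the case $k=2$ being due to Le Potier \cite{LP} and Trautmann (see \cite{JMT}). Complete lists were also known for $\MM(-1,2,c_3)$ with $c_3\ge0$ \cite{AJT}, for maximal $c_3$ \cite{Sch}, which covers our case $n=4$, and for $\MM(-1,c_2,c_2^2-2)$ \cite{AJO}. For $\MM(3)$ the papers \cite{JMT}, \cite{IT}, \cite{Iv} give the lower bounds 7, 10, 11 for the number of components, but no upper bound.

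For any $n\geq0$, the families in (iii) and (iv) have the following analogues in $\MM(0,3,2n)$. Let $\TT_n(s)$, where $1\le n+s\le4$, and $\XX_n(p,s)$ be the closures of the families of general kernels of epimorphisms
\begin{align*}
\TT_n(s)&:\quad F\to\OO_W, && F\in\RR(0,3,2n+2s),\\
\XX_n(p,s)&:\quad F\to\OO_l(r)\oplus\OO_W, && F\in\RR(0,2,2p),\quad r=p+1-n-s\ge0.
\end{align*}
We omit the index $n$ when it is zero.

To show that there are no further components we have to treat arbitrary quotients $E^{\vee\vee}/E$. They may be supported on multiple curves, have embedded points, or meet the singularities of $E^{\vee\vee}$. The usual lower bound 21 for the dimension of a component is too weak for this. We use a better bound, which depends on a subsheaf of $E^{\vee\vee}/E$ (Lemma \ref{lower}), and an estimate for Quot schemes of points of singular sheaves (Lemma \ref{quot}).

Outside the range of Theorem \ref{main}, multiple curves do give components. In Section \ref{deformations} we construct generically non-reduced components from double lines: $k-3$ of them in $\MM(k)$ for each $k\ge4$, and one in $\MM(0,3,2n)$ for each $n<0$ (Theorem \ref{nonred}). Their general sheaves have singularities of mixed dimension. Hence $\MM(k)$, $k\geq1$, is generically reduced exactly when $k\le3$. The series of components in \cite{JMT}, \cite{Iv} use smooth curves. Generically non-reduced components were found earlier by Lavrov \cite{La} in $\MM(14)$ and, among reflexive sheaves with $c_3>0$, by Kleppe \cite{Kl} and by Jardim and Muniz \cite{JM}, the latter already in $\RR(0,4,12)$.

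We work over an algebraically closed field $\mathbf k$ of characteristic 0, and write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$. A \emph{sheaf of type $(k,n)$} is a $\mu$-semistable torsion free rank 2 sheaf with Chern classes $(0,k,2n)$. We denote by $\delta\{\cdot\}$ the dimension of a family of sheaves in the sense of algebraic stacks, that is, the number of moduli minus the dimension of the automorphism group. For example, $\delta\{\OO_l(r)\}=3$ as $l$ varies. The dimension of the stack of all coherent sheaves at a point $G$ is denoted by $\delta_G$. The symbol $\dim$ refers to moduli schemes, so $\dim=\delta+1$ for families of stable sheaves.

\section{Some properties of reflexive sheaves and of their elementary transformations}\label{properties}

A sheaf $E$ of type $(k,n)$ fits into the exact triple
\begin{equation}\label{hull}
0\longrightarrow E\longrightarrow F\longrightarrow Q\longrightarrow0,\qquad F=E^{\vee\vee},\quad \dim Q\le1 .
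\end{equation}
We keep this notation throughout. Let $(m,p)$ be the type of $F$, and let $d$ be the multiplicity of $Q$, so that $\chi(Q(t))=dt+\chi(Q)$. By Riemann--Roch,
\begin{equation}\label{RR}
m=k-d,\qquad \chi(Q)=p-n+2d .
\end{equation}
We have $\mathrm{hd}(E)\le1$ if and only if $Q$ has no nonzero subsheaf of finite length. Since $\chi(E,E)=4-8k$ and $\Ext^3(E,E)=\Hom(E,E(-4))^\vee=0$, deformation theory gives
\begin{equation}\label{exp}
\delta_E\ge8k-4,\quad\text{with equality if }\Ext^2(E,E)=0 .
\end{equation}
If $E$ is stable, the tangent space to the moduli scheme at $E$ has dimension
\begin{equation}\label{tan}
\ext^1(E,E)=8k-3+\ext^2(E,E).
\end{equation}
The sheaf $E$ and the epimorphism $F\to Q$ determine each other and have the same automorphisms. So a family of stable sheaves on which $\hom(F,Q)$ is constant satisfies
\begin{equation}\label{count}
\dim\{E\}\le1+\delta\{(F,Q)\}+\hom(F,Q),
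\end{equation}
with equality if it contains the kernel of the general epimorphism for each pair $(F,Q)$.

We use the following known facts on reflexive rank 2 sheaves with $c_1=0$.
\begin{enumerate}[(R1)]
\item The sheaf $\lExt^1(F,\OO)$ has length $c_3(F)$. If $F$ is stable, then $c_2>0$ and $c_3\le c_2^2-c_2+2$. If moreover $c_2=1$, then $F$ is a null correlation bundle \cite{H2}, \cite{Chang}.
\item The schemes $\RR(0,2,2p)$, $0\le p\le2$, are irreducible of dimension 13. For every $F\in\RR(0,2,4)$ the sheaf $F(1)$ is globally generated \cite{H1}, \cite{Chang}.
\item The schemes $\RR(0,3,2p)$, $1\le p\le4$, are irreducible of dimension 21 \cite{Chang}. The scheme $\RR(0,3,0)$ is smooth, with two components of dimension 21 \cite{ES}.
\end{enumerate}

Call a singular point of a sheaf \emph{simple} if near it the sheaf is the cokernel of a map $\OO\to3\OO$ given by local coordinates. This resolution lifts to any flat deformation, and its entries then define a scheme \'etale over the base. Thus simple singular points persist under deformation. By (R1), having only simple singular points is an open condition on reflexive sheaves.

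\begin{Lema}\label{hulls}
Let $E$ be a sheaf of type $(3,n)$.
\begin{enumerate}[(a)]
\item $E$ is semistable if and only if it is stable. This holds if and only if every nonzero section of $F$ generates a subsheaf of $Q$ of multiplicity at least 2.
\item Let $E$ be stable. Then $d\le3$. If $d\le1$, then $F$ is stable. If $d=2$, then $F$ is a null correlation bundle $(p=0)$ or $F\in\VV$ $(p=1)$. If $d=3$, then $F\simeq2\OO$.
\item Both families occurring for $d=2$ have $\delta\{F\}=4$, and $F(1)$ is globally generated. For $F\in\VV$ we have $\Ext^2(F,F)=0$.
\end{enumerate}
\end{Lema}

\begin{proof}
(a) A rank 1 subsheaf of $E$ with $c_1=0$ lies in $E\cap\sigma(\OO)\simeq\II_\Gamma$ for some section $\sigma$ of $F$, where $\OO_\Gamma\subset Q$ is the subsheaf generated by $\sigma$. The polynomial $\chi(\II_\Gamma(t))-\frac12\chi(E(t))$ is linear, with nonzero leading coefficient $\frac32-\deg\Gamma$. (Here $\deg\Gamma=0$ if $\Gamma$ is finite.)

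(b) The Bogomolov inequality gives $m\ge0$. If $h^0(F)=0$, then $F$ is stable and (R1) applies. Otherwise $d\ge2$ by (a), and a section gives a triple $0\to\OO\to F\to\II_Y\to0$, where $Y$ is empty for $m=0$ and is a line for $m=1$. In the first case the triple splits. In the second the Koszul resolution of $\II_Y$ yields (\ref{V}).

(c) For null correlation bundles this is well known. The maps in (\ref{V}) depend on 18 parameters, and the automorphism groups of their source and target have dimensions 1 and 13. So $\delta\{F\}=4$. Also, (\ref{V}) shows that $F(1)$ is globally generated and that $H^1(F(2))=H^2(F(1))=H^2(F)=0$. Applying $\Hom(-,F)$ to (\ref{V}) now gives $\Ext^2(F,F)=0$.
\end{proof}

\begin{Lema}\label{exist}
Let $m\ge2$ and $0\le p\le m$, or let $(m,p)=(3,4)$. Then some $F\in\RR(0,m,2p)$ has only simple singular points and satisfies $\Ext^2(F,F)=0$.
\end{Lema}

\begin{proof}
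For $(m,p)=(3,4)$ take the cokernel of a general map $\OO(-3)\to3\OO(-1)$ and argue as in Lemma \ref{hulls}(c). Otherwise let $Y$ be a disjoint union of a smooth rational curve of degree $p+1$ and $m-p$ lines. A general section of $\omega_Y(2)$ has $2p$ simple zeros. By the Serre construction \cite[Theorem 4.1]{H2} it defines a triple
$$0\to\OO(-1)\to F\to\II_Y(1)\to0$$
with $F$ reflexive and with $2p$ simple singular points. As $Y$ is not planar, $F$ is stable.

From $H^1(\OO_Y)=H^1(\OO_Y(2))=0$ we get $H^2(F(\pm1))=0$. Hence $\Ext^2(F,F)$ is a quotient of $\Ext^2(\II_Y(1),F)$, which embeds into $\Ext^3(\OO_Y(1),F)=\Hom(F,\OO_Y(-3))^\vee$. The last group vanishes, because $H^0(\OO_Y(-2))=0$ and $H^0(N_Y(-4))=H^1(N_Y)^\vee=0$.
\end{proof}

The next lemma gives a short route to the tangent space computations of \cite{JMT}, \cite{IT}, \cite{Iv} that we need.

\begin{Lema}\label{ext2}
Suppose that $\Ext^2(F,F)=\Ext^1(F,Q)=0$ in (\ref{hull}). Then
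\begin{equation}\label{e2}
\ext^2(E,E)=\hom(E,Q(-4)).
\end{equation}
Suppose also that $Q=L\oplus\OO_W$, where $L$ is a line bundle on a smooth, possibly empty, curve $C$, the set $W$ consists of $s$ points, and $C$, $W$, $\Sing(F)$ are pairwise disjoint. Then
\begin{equation}\label{e2b}
\ext^2(E,E)\le4s+h^0(L^2(-4))+h^0(N_C(-4)).
\end{equation}
\end{Lema}

\begin{proof}
The hypotheses give $\Ext^2(F,E)=0$, so $\Ext^1(E,F(-4))=0$ by Serre duality. Also $\Hom(E,F(-4))=0$. Therefore $\Hom(E,Q(-4))\simeq\Ext^1(E,E(-4))\simeq\Ext^2(E,E)^\vee$. For (\ref{e2b}), note that the fibre of $E$ at a point of $W$ has dimension 4, and that restricting (\ref{hull}) to $C$ gives the triple
\begin{equation}\label{restr}
0\to N_C^\vee\otimes L\to E|_C\to L^{-1}\to0 .
\end{equation}
\end{proof}

Let $F$ be reflexive and $\dim P\le1$. Then $\lExt^1(F,P)$ has finite length and $\lExt^{\ge2}(F,P)=0$, so $\Ext^{\ge2}(F,P)=0$. Moreover $\chi(G,P)=2\chi(P)$ for every rank 2 sheaf $G$ with $c_1=0$.

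\begin{Lema}\label{rat}
Let $F$ be reflexive of type $(m,p)$, and let a line bundle $L$ on a smooth rational curve $C$ be a quotient of $F$. Let $\tau$ be the length of $\lExt^1(F,\OO)\otimes\OO_C$. Then $\hom(F,L)$ equals either $1$ or $2\chi(L)+\tau$.
\end{Lema}

\begin{proof}
The rank 2 bundle $\lHom(F,L)$ on $C\simeq\PP^1$ has a nowhere vanishing section, so it is an extension of some $\OO_{\PP^1}(j)$ by $\OO_{\PP^1}$. If $j\le-2$, it has $h^0=1$. Otherwise it has $h^1=0$, and $\ext^1(F,L)=h^0(\lExt^1(F,L))=\tau$.
\end{proof}

\begin{Lema}\label{lower}
Let $E$ be stable of type $(k,n)$. Let $P\subset Q$ be a subsheaf with $\Hom(P,Q/P)=0$, and let $G\subset F$ be its preimage. Then
$$\dim_E\MM(0,k,2n)\ge1+\delta_G+\delta_P+2\chi(P).$$
In particular, if $k=3$ and $P\simeq\OO_l(r)$, then $\dim_E\MM(0,3,2n)\ge18+2r$.
\end{Lema}

\begin{proof}
As $\Ext^2(F,P)=0$, the group $\Ext^2(G,P)$ embeds into
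$$\Ext^3(Q/P,P)=\Hom(P,(Q/P)(-4))^\vee.$$
This is zero, since a general quartic form embeds $(Q/P)(-4)$ into $Q/P$. Also $\Ext^3(G,P)=\Hom(P,G(-4))^\vee=0$. Hence, on a neighbourhood of $(G,P)$ in the stack of pairs $(G',P')$, the groups $\Ext^i(G',P')$ are computed by a two-term complex of vector bundles $K^0\to K^1$ with $\mathrm{rk}\,K^0-\mathrm{rk}\,K^1=2\chi(P)$. The stack of maps $G'\to P'$ is cut out in the total space of $K^0$ by $\mathrm{rk}\,K^1$ equations. Its dimension at $G\to P$ is therefore at least $\delta_G+\delta_P+2\chi(P)$.

On the open part where $G'$ is torsion free and the map is surjective, taking the kernel is a representable morphism to the stack of sheaves. Consider a family of such maps over a smooth curve, with constant kernel $E$. The total sheaf of the family $G'$ embeds into its reflexive hull, which is the constant family $F$, and this embedding is injective on each fibre. So the family is induced by a morphism from the curve to the Quot scheme of $Q$. The tangent space to that scheme at $Q/P$ is $\Hom(P,Q/P)=0$. Thus $G\to P$ is isolated in the fibre over $E$, which proves the inequality.

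In the last assertion $G$ has $c_2=2$, so $\delta_G\ge12$ by (\ref{exp}), and $\delta_P=3$.
\end{proof}

Modules of length $\nu$ over $R=\mathbf k[[h,y,z]]$ correspond to commuting triples of nilpotent $\nu\times\nu$ matrices. For $\nu\le4$ (indeed for $\nu\le6$) the variety of such triples is irreducible \cite{NS}. Its open subset where the first matrix is regular has dimension $(\nu^2-\nu)+2(\nu-1)$. So for $\nu\le4$ these modules form an irreducible family with $\delta=\nu-2$, whose general member is the structure sheaf of a curvilinear scheme. It follows that a sheaf $T$ of length $s\le4$ is a limit of sheaves $\OO_W$, and
\begin{equation}\label{deltaT}
\delta_T\ge2s .
\end{equation}

\begin{Lema}\label{quot}
Let $G$ be a sheaf of type $(3,n)$ with $\mathrm{hd}(G)\le1$, and let $s\le4$. The Quot scheme of length $s$ quotients of $G$ has dimension at most $4s$. If $A=\lExt^1(G,\OO)$ is locally generated by one element, then the quotients other than $\OO_W$, with $W$ reduced and disjoint from $\Sing(G)$, form a subset of dimension less than $4s$.
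\end{Lema}

\begin{proof}
Let $q(x,\nu)$ be the dimension of the set of quotients $T$ of length $\nu\le4$ supported at a point $x$. Since $\mathrm{hd}(G)\le1$, we have
\begin{equation}\label{homT}
\hom(G,T)=2\nu+\dim(A_x\otimes T).
\end{equation}
If $x\notin\Sing(G)$, this gives $q(x,\nu)\le3\nu-2$. Letting $x$ move, we get at most $3\nu+1\le4\nu$ parameters, with equality only for $\nu=1$. A point of $\Sing(G)$ moves in at most one parameter. If $A_x$ is cyclic, then $q(x,\nu)\le4\nu-2$, and we get fewer than $4\nu$ parameters. Summing over the points of the support, we see that it remains to prove $q(x,\nu)\le4\nu-1$ for every $x$.

Let $H=\{h=0\}$ be a general plane through $x$. It meets $\Sing(G)$ in a finite set, so $G|_H$ is torsion free. By the Grauert--M\"ulich theorem \cite{HL}, $G$ is trivial on a general line. Every line lies in a plane through $x$, so $H$ contains such a line and $G|_H$ is $\mu$-semistable. By the Bogomolov inequality, $B=(G|_H)^{\vee\vee}/(G|_H)$ has length at most 3. Furthermore $B_x$ is generated by two elements, so $B_x\not\simeq\mathbf k^3$. The module $A_x/hA_x=\lExt^2_H(B,\OO_H)_x$ is the Matlis dual of $B_x$. It too has length at most 3 and differs from $\mathbf k^3$, so it has a cyclic submodule of colength at most 1.

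Lift a generator of this submodule to $A_x$. The quotient $A'$ of $A_x$ by the submodule it generates has $\dim A'/hA'\le1$. After completion, $A'$ is therefore a quotient of $R/(y,z)$ for suitable formal coordinates $h,y,z$ at $x$. Hence
\begin{equation}\label{AT}
\dim(A_x\otimes T)\le\nu+j,\qquad j=\dim T/(y,z)T\ge1 .
\end{equation}

We claim that the modules $T$ with given $\nu$ and $j$ satisfy $\delta\{T\}\le\nu-1-j$. For $j=1$ this is the bound $\nu-2$. For $j=2$ it follows from irreducibility, since $j\ge2$ is a closed condition which fails for $R/(h,z,y^\nu)$. For $j=\nu$ the modules are $\mathbf k[[h]]$-modules, there are finitely many of them, and $\delta\le-1$.

There remains the case $\nu=4$, $j=3$. Fix the Jordan type of $h$ on $T$, with $b$ blocks. The line $(y,z)T$ lies in $\ker h$, which leaves $b-1$ parameters. Each of $y,z$ is a map from $T/hT$ to this line, which leaves $2b$ more. The centralizer of $h$ has dimension at least $b^2+4-b$. So $\delta\le3b-1-(b^2+4-b)=-(b-2)^2-1<0$, and the claim is proved.

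By (\ref{homT}) and (\ref{AT}) we obtain $q(x,\nu)\le(\nu-1-j)+(3\nu+j)=4\nu-1$.
\end{proof}

Finally we recall the usual spectral description of a pure sheaf $Q$ of dimension 1. The complement of a line disjoint from the support of $Q$ is the total space of $2\OO_{\PP^1}(1)$. The direct image of $Q$ on $\PP^1$ is a vector bundle $V$ of rank $d$ with the same cohomology as $Q$. To give $Q$ is to give $V$ and two commuting maps $\varphi_1,\varphi_2:V\to V(1)$. Subsheaves of $Q$ correspond to invariant subsheaves of $V$.

\begin{Lema}\label{curves}
Let $Q$ be a pure sheaf of dimension 1 and multiplicity $d$.
\begin{enumerate}[(a)]
\item If $Q$ is supported on a union of lines, it has a filtration $0=Q_0\subset\dots\subset Q_d=Q$ with $Q_i/Q_{i-1}\simeq\OO_{l_i}(r_i)$ and $r_{i+1}\le r_i+1$, where $r_1$ is the largest $r$ such that $Q$ contains some $\OO_l(r)$.
\item Put $e=\ext^1-\hom$. A family of sheaves $Q$ having filtrations with successive factors $L_1,L_2,\dots$, on which the numbers $e(L_j,L_i)$ are constant, satisfies
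$$\delta\{Q\}\le\delta\{(L_1,L_2,\dots)\}+\sum_{i<j}e(L_j,L_i).$$
For line bundles on distinct smooth irreducible curves $C,C'$, the number $e$ is the length of $C\cap C'$. For $r-r'\ge-2$ we have $e(\OO_l(r'),\OO_l(r))=r-r'+3$.
\item If $d=3$, $Q$ is globally generated and $h^0(Q)\ge2$, then $h^1(Q)=0$.
\end{enumerate}
\end{Lema}

\begin{proof}
(a) For a line $l$ in the support, $\lHom(\OO_l,Q)\subset Q$ is a nonzero vector bundle on $l$. Choose $\OO_{l_1}(r_1)\subset Q$ with $r_1$ maximal. By maximality the quotient is pure, and we repeat the choice there. Put $Q'=Q_{i+1}/Q_{i-1}$. If a linear form vanishing on $l_i$ acts nontrivially on $Q'$, it induces an embedding $\OO_{l_{i+1}}(r_{i+1}-1)\to Q'$, so $r_{i+1}-1\le r_i$. Otherwise $Q'$ is a rank 2 bundle on $l_i$ with a summand of degree at least $(r_i+r_{i+1})/2$, so $r_{i+1}\le r_i$.

(b) The extensions of $L'$ by $L$ form a stack of dimension $e(L',L)$, and forgetting the subsheaf does not increase $\delta$. The long exact sequence shows that $e(L',-)$ is subadditive on exact triples, so the inequality follows by induction. For distinct curves $\lHom=0$, and the Koszul complex shows that $\lExt^1$ has the same length as $C\cap C'$. For one line use $\lHom=\OO_l(r-r')$ and $\lExt^1=2\OO_l(r-r'+1)$.

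(c) Let $V$ have splitting type $v_1\ge v_2\ge v_3$, and suppose $v_3\le-2$. If $v_2\ge0$, the sum of the first two summands is invariant. If $v_2<0$, then $v_1\ge1$ because $h^0(V)\ge2$, and the first summand is invariant. In both cases all sections of $Q$ lie in a proper subsheaf, a contradiction.
\end{proof}

\section{Components of $\MM(3)$ and of $\MM(0,3,2n)$ for $n>0$}\label{components}

\begin{Teo}\label{main}
The moduli scheme $\MM(3)$ has exactly eleven irreducible components, namely the following.
\begin{center}\upshape
\begin{tabular}{|c|c|c|}
\hline
Component & Dimension & $\Sing(E)$ for general $E$\\
\hline
$\II$, $\mathcal N$ & 21 & empty\\
$\mathcal C$ & 21 & a plane cubic\\
$\TT(s)$, $1\le s\le4$ & $21+4s$ & $3s$ points\\
\hline
$\YY$ & 22 & a conic and 2 points\\
$\XX(1,0)$ & 22 & a line and 2 points\\
$\XX(2,0)$ & 24 & a line and 4 points\\
$\XX(2,1)$ & 26 & a line and 5 points\\
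\hline
\end{tabular}
\end{center}
For $n\ge1$ the components of $\MM(0,3,2n)$ are the $\TT_n(s)$ with $0\le s\le4-n$, of dimension $21+4s$, together with $\XX_1(2,0)$, of dimension 22, when $n=1$. All these components are generically reduced.
\end{Teo}

\begin{proof}
1) \emph{The listed families are generically reduced components.} For $\II$ and $\mathcal N$ this is (R3). The general member of each remaining family satisfies the hypotheses of Lemma \ref{ext2}. Indeed, $\Ext^2(F,F)=0$ by Lemmas \ref{hulls}(c) and \ref{exist}, and $\Ext^1(F,Q)=0$ because $F$ is trivial on the line, conic or cubic in question. For these curves $h^0(N_C(-4))=0$. The number $h^0(L^2(-4))$ equals $2r-3$ for $L=\OO_l(r)$ with $r\ge2$, equals 1 for $\YY$, and equals 0 for $\mathcal C$. By (\ref{tan}) and (\ref{e2b}), the tangent spaces at general points of $\TT_n(s)$, $\XX_n(p,s)$, $\YY$, $\mathcal C$ have dimensions at most
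$$21+4s,\qquad18+2r+4s,\qquad22,\qquad21 .$$
By (\ref{count}), these families have dimensions
\begin{gather*}
1+(20+2s)+2s,\qquad 1+(12+3+2s)+2(r+1+s),\\
1+(4+7)+10,\qquad 1+(-4+12)+12 .
\end{gather*}
The two lists agree, which proves the assertion.

Now let $Z$ be any component of $\MM(0,3,2n)$, $n\ge0$, and let $E\in Z$ be general. Then $E$ is stable and
$$\dim Z=\dim_E\MM(0,3,2n)\ge21.$$
After shrinking $Z$ and passing to a finite cover, we may assume that $F$, $Q$ and the filtrations used below vary in flat families with constant discrete invariants.

In steps 2)--4) we assume $\mathrm{hd}(E)\le1$, so that $Q$ is zero or pure of dimension 1. If $Q=0$, then $Z$ is $\II$, $\mathcal N$ or $\TT_n(0)$ with $1\le n\le4$, by (R1) and (R3).

\smallskip
2) \emph{The case $d=1$.} Here $F\in\RR(0,2,2p)$ with $0\le p\le2$, and $Q=\OO_l(r)$ with $r=p+1-n$. If $\hom(F,Q)=1$, then (\ref{count}) gives $\dim Z\le17$. So $\hom(F,Q)=2r+2+\tau$ by Lemma \ref{rat}.

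We have $\tau\le2$. For $p\le1$ this follows from (R1). For $p=2$, the sheaf $F|_l$ has degree 0 and torsion of length $\tau$, and its locally free part has degree at least $-2$ by (R2).

The pairs $(F,l)$ with $\tau\ge1$ have codimension at least 2 in the irreducible family of all pairs. Those with $\tau=2$ have codimension at least 3. Indeed, a general $F$ has only simple singular points by Lemma \ref{exist}, and then $l$ has to join two of them. Thus (\ref{count}) gives $\dim Z\le18+2r$, with strict inequality unless $(F,l)$ is general. Lemma \ref{lower} with $P=Q$ gives $\dim Z\ge18+2r$. So $(F,l)$ is general and $18+2r\ge21$, that is, $p\ge n+1$. Hence $Z$ is $\XX(1,0)$, $\XX(2,0)$ or $\XX_1(2,0)$.

\smallskip
3) \emph{The case $d=2$.} Here $F$ is as in Lemma \ref{hulls}(b),(c), and $\chi:=\chi(Q)=4+p-n\le5$.

Suppose first that $Q$ is a line bundle on a smooth conic $C$. Such sheaves have $\delta\{Q\}=7$. If $\hom(F,Q)=1$, then $\dim Z\le13$, so $\hom(F,Q)=2\chi+\tau$. For a null correlation bundle $\tau=0$. For $F\in\VV$, the number $\tau$ is the length of $C\cap Z_F$, and the conics with given $\tau$ have codimension $2\tau$. So $\dim Z\le12+2\chi-\tau$, while Lemma \ref{lower} with $P=Q$ gives $\dim Z\ge12+2\chi$. Therefore $\dim Z=12+2\chi$ and the pair $(F,C)$ is general. Since $\dim Z\geq21$, we get $\chi=5$, $p=1$, $n=0$, and $Z=\YY$.

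Otherwise $Q$ is supported on lines, and we derive a contradiction. Take the filtration of Lemma \ref{curves}(a). Then $r_1+r_2=2+p-n$, and $r_2\ge-1$ since $F(1)$ is globally generated. Lemma \ref{curves}(b) gives
\begin{equation}\label{two}
\delta\{Q\}\le6\ \text{ if }l_1\ne l_2,\qquad\delta\{Q\}\le5+r_1-r_2\ \text{ if }l_1=l_2 .
\end{equation}
If $r_1<0$, then $r_2\le0$. Global generation of $F(1)$ then gives $\hom(F,Q)\le2+4$, and $\dim Z\le17$. So $r_1\ge0$. Put $t_i=\ext^1(F,\OO_{l_i}(r_i))$, so that $\hom(F,Q)\le2\chi+t_1+t_2$.

Let $F$ be a null correlation bundle. Its splitting types are $(0,0)$ and $(1,-1)$, so $t_1=0$ and $t_2\le1$. By (\ref{count}) and (\ref{two}), $\dim Z\le12+2\chi\le20$ if $l_1\ne l_2$, and
$$\dim Z\le15+2r_1+(r_1+r_2)\le17+2r_1\quad\text{if }l_1=l_2 .$$

Let $F\in\VV$. By Lemma \ref{hulls}(a) the section of $F$ has nonzero image in $\OO_{l_2}(r_2)$, so $r_2\ge0$. By (\ref{V}), $t_i$ is the dimension of the cokernel of
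$$(x,y,q):\ 2H^0(\OO_{l_i}(r_i+1))\oplus H^0(\OO_{l_i}(r_i))\to H^0(\OO_{l_i}(r_i+2)),$$
which is the length of $l_i\cap Z_F$. For fixed $F$ the line $l_i$ therefore moves in at most $4-2t_i$ parameters. If $l_1\ne l_2$, we obtain $\delta\{Q\}+t_1+t_2\le6$ for fixed $F$. For $t_1+t_2=0$ this is (\ref{two}), and otherwise it follows from $\delta\{Q\}\le7-2(t_1+t_2)$. So in this case $\dim Z\le11+2\chi\le21$. If $l_1=l_2$, the $2t_1$ conditions on the line cancel the term $t_1+t_2$, and
$$\dim Z\le14+2r_1+(r_1+r_2)\le17+2r_1 .$$

In all cases $\dim Z\le\max(21,17+2r_1)$. If $r_1\ge2$, then $r_2\le1$, so $\Hom(Q_1,Q/Q_1)=0$. Lemma \ref{lower} gives $\dim Z\ge18+2r_1$, a contradiction. If $r_1\le1$, the bound $\dim Z\ge21$ leaves only the case $F\in\VV$, $l_1\ne l_2$, $\chi=5$, $(r_1,r_2)=(1,2)$. By maximality of $r_1$ the filtration does not split. So the lines meet, and $Q$ is the unique nontrivial extension, namely $\OO_{l_1\cup l_2}(2)$. This sheaf deforms to smooth conics, so $\delta_Q\ge7$. Lemma \ref{lower} with $P=Q$ gives $\dim Z\ge22$, again a contradiction.

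\smallskip
4) \emph{The case $d=3$.} Here $F=2\OO$, and $h^0(Q)\ge2$ because $h^0(E)=0$. By Lemma \ref{curves}(c), $h^0(Q)=6-n$. So (\ref{count}) gives
\begin{equation}\label{three}
21\le\dim Z\le\delta\{Q\}+9-2n,\qquad\text{hence}\quad\delta\{Q\}\ge12 .
\end{equation}
If $Q$ is supported on a smooth plane cubic, then $\delta\{Q\}\le12$, so $n=0$ and $Z=\mathcal C$. We exclude all other supports.

For twisted cubics $\delta\{Q\}\le11$. The same bound holds for singular integral plane cubics: they depend on 11 parameters, and their compactified Jacobians have dimension 1. For a smooth conic and a line meeting in a scheme of length $j\le2$, Lemma \ref{curves}(b) gives $\delta\{Q\}\le(7+3-j)+j=10$.

Let $Q$ be supported on lines, and take the filtration of Lemma \ref{curves}(a). As $Q$ is globally generated,
$$r_3\ge0,\qquad r_2\ge r_3-1,\qquad r_1\ge r_2-1,\qquad r_1+r_2+r_3=3-n\le3 .$$
If $r_1\ge2$, these imply $r_2,r_3\le1$. Then $\Hom(Q_1,Q/Q_1)=0$ and Lemma \ref{lower} applies. Together with (\ref{three}) this gives, for every value of $r_1$,
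\begin{equation}\label{need}
\delta\{Q\}\ge\max(12,\,9+2r_1).
\end{equation}
We compare this with Lemma \ref{curves}(b).

If the three lines are distinct and $j$ pairs of them meet, they depend on $12-j$ parameters. So $\delta\{Q\}\le(12-j-3)+j=9$, contradicting (\ref{need}).

Suppose that exactly two lines coincide, say $l_i=l_j$ with $i<j$. The two distinct lines depend on 8 parameters if they are skew. If they meet, they depend on 7 parameters and contribute 2 to the sum of the numbers $e$. Since $-2\le r_i-r_j\le r_1+1$, we get
$$\delta\{Q\}\le9-3+(r_i-r_j+3)\le10+r_1,$$
again contradicting (\ref{need}).

Suppose that $l_1=l_2=l_3=l$. Then
\begin{equation}\label{triple}
\delta\{Q\}\le4-3+\sum_{i<j}(r_i-r_j+3)=10+2(r_1-r_3),
\end{equation}
so (\ref{need}) forces $r_3=0$ and $r_1\ge1$. We improve (\ref{triple}) using the spectral description, with $l$ as the zero section. Now $r_i-r_j\ge-1$ for all $i<j$, so the filtration of $V$ splits and $V=\bigoplus\OO_l(r_i)$. The maps $\varphi_\alpha$, $\alpha=1,2$, are strictly triangular:
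$$\varphi_\alpha=\begin{pmatrix}0&u_\alpha&w_\alpha\\0&0&v_\alpha\\0&0&0\end{pmatrix}.$$
The entry in position $(i,j)$ is a binary form of degree $r_i-r_j+1$. These entries depend on $\sum_{i<j}2(r_i-r_j+2)$ parameters, and the group of triangular automorphisms of $V$ has dimension $3+\sum_{i<j}(r_i-r_j+1)$. With the 4 parameters of $l$, this count reproduces (\ref{triple}). But the maps must commute, that is,
$$u_1v_2=u_2v_1 .$$
The locus $v_1=v_2=0$ has codimension $2(r_2+2)\ge2$. Off this locus the equation imposes at least $r_1-r_2+2$ linear conditions on $(u_1,u_2)$. So the bound (\ref{triple}) drops by at least 1, and by at least 2 if $r_1\ge r_2$. For $r_1=1$ we get $\delta\{Q\}\le11$, and for $r_1\ge2$ we get $\delta\{Q\}\le8+2r_1$. Both contradict (\ref{need}).

\smallskip
5) \emph{The case $\mathrm{hd}(E)=2$.} Let $T\subset Q$ be the maximal subsheaf of finite length, $s\ge1$ its length, and $G\subset F$ its preimage. Then $G$ has type $(3,n+s)$ and $\mathrm{hd}(G)\le1$, and $G$ is stable by Lemma \ref{hulls}(a). Put $\MM'=\MM(0,3,2n+2s)$. The condition $\mathrm{hd}\le1$ is open. By steps 2)--4), every component of $\MM'$ through $G$ is therefore $\TT_{n+s}(0)$ or $\XX_1(2,0)$. In particular $n+s\le4$.

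We now compare two bounds, as in the familiar argument for Quot schemes on surfaces \cite{EL}. Since $\Hom(T,Q/T)=0$, Lemma \ref{lower} and (\ref{deltaT}) give
$$\dim Z\ge\dim_G\MM'+4s .$$
On the other hand, the fibres of the rational map $Z\dashrightarrow\MM'$, $E\mapsto G$, are parametrized by length $s$ quotients of $G$. By Lemma \ref{quot} they have dimension at most $4s$. So $Z$ dominates a component of $\MM'$, with general fibre of dimension exactly $4s$.

For a general $G$ in $\TT_{n+s}(0)$ or $\XX_1(2,0)$, the sheaf $\lExt^1(G,\OO)$ is locally cyclic. Indeed, the isolated singular points of $G$ are simple by Lemma \ref{exist}, and along its singular line, if there is one, $G$ is locally $\OO\oplus\II_l$. The second assertion of Lemma \ref{quot} now gives $T=\OO_W$, with $W$ reduced and disjoint from $\Sing(G)$. Hence $Z=\TT_n(s)$, or else $n=0$, $s=1$ and $Z=\XX(2,1)$.
\end{proof}

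\section{Deformations of sheaves singular along a double line}\label{deformations}

We now show that multiple lines, which were excluded above, do produce components as soon as $c_2$ increases or $c_3$ becomes negative.

Fix $a\ge2$. For an epimorphism $\II_l/\II_l^2=2\OO_l(-1)\to\OO_l(a)$, the kernel of $\II_l\to\OO_l(a)$ is the ideal of a double line $C$ with
\begin{equation}\label{double}
0\longrightarrow\OO_l(a)\longrightarrow\OO_C\longrightarrow\OO_l\longrightarrow0 .
\end{equation}
These curves form an irreducible family of dimension $2a+7$, and they are all the locally Cohen--Macaulay curves of degree 2 with $\chi(\OO_C)=a+2$ (see \cite[Section 1]{No}). We have $h^0(\OO_C)=a+2$, so $\delta\{\OO_C(1)\}=a+5$. Since $H^1(\OO_l(a))=0$, the group $\mathrm{Pic}(C)$ is generated by $\OO_C(1)$.

\begin{Teo}\label{nonred}
\begin{enumerate}[(a)]
\item For $k\ge4$ and $2\le a\le k-2$, the scheme $\MM(k)$ has a generically non-reduced component of dimension $8k-6+3a$, whose general sheaf is singular along a line and at $2a$ further points.
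\item For $n<0$, the scheme $\MM(0,3,2n)$ has a generically non-reduced component of dimension $21-3n$, whose general sheaf is singular along a line and at 2 further points.
\end{enumerate}
In both cases the general sheaf $E$ has $E^{\vee\vee}/E\simeq\OO_C(1)$ for a double line $C$.
\end{Teo}

\begin{proof}
In case (a) put $(m,p)=(k-2,a)$ and $n=0$. In case (b) put $k=3$, $(m,p)=(1,1)$ and $a=1-n$. In both cases $k=m+2$, $n=p-a$ and $a\ge2$.

\smallskip
1) \emph{The family.} Let $\mathcal F$ be the open family of reflexive sheaves $F$ of type $(m,p)$ with only simple singular points and with $\Ext^2(F,F)=0$. Let $\DD\subset\MM(0,k,2n)$ be the set of stable kernels $E$ of epimorphisms $F\to Q=\OO_C(1)$, where $F\in\mathcal F$, the curve $C$ is as in (\ref{double}), and $F|_l\simeq2\OO_l$.

For such data $\Ext^1(F,\OO_l(a+1))=\Ext^1(F,Q)=0$. So an epimorphism $F\to\OO_l(1)$ lifts to $Q$, and the lift is surjective by Nakayama's lemma. In case (a) we may take $F$ stable by Lemma \ref{exist}, and then $E$ is stable. In case (b) take a general $F\in\VV$. Its section has nonzero image in $\OO_l(1)$, because $H^0(2\OO_l)\to H^0(\OO_l(1))$ is bijective, so $E$ is stable by Lemma \ref{hulls}(a). Thus $\DD$ is nonempty. By (\ref{exp}) and (\ref{count}) it has pure dimension
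$$\dim\DD=1+(8m-4)+(a+5)+2(a+4)=8k-6+3a .$$

\smallskip
2) \emph{The tangent space.} For $E\in\DD$ put $G=\ker(F\to\OO_l(1))$, so that $G/E\simeq\OO_l(a+1)$. By (\ref{restr}), $G|_l$ is a bundle of rank 3 and degree $-1$. The image of $E$ in it is $K=\ker(G|_l\to\OO_l(a+1))$, a bundle of rank 2 and degree $-a-2$. By (\ref{e2}),
$$\ext^2(E,E)=\hom(E,Q(-4))\ge\hom(K,\OO_l(a-3))\ge\chi(K^\vee(a-3))=3a-2 .$$
Hence by (\ref{tan})
\begin{equation}\label{excess}
\ext^1(E,E)\ge8k-5+3a>\dim\DD\qquad\text{for all }E\in\DD .
\end{equation}
Note also that $\Ext^2(G,G)=0$ by (\ref{e2b}).

\smallskip
3) \emph{Deformations of $E$.} Let $\mathbf E=\{E_t\}$ be a flat family of stable sheaves over a smooth pointed curve, with $E_0=E\in\DD$. Put $\mathbf F=\mathbf E^{\vee\vee}$ and $\mathbf Q=\mathbf F/\mathbf E$. Being reflexive, $\mathbf F$ is flat over the curve and has torsion free fibres $F_t$. For general $t$ we have $F_t=E_t^{\vee\vee}$. The maps $E_t\to F_t$ are isomorphisms off $\Sing(E_t)$. Hence they are injective, $\mathbf Q$ is flat, and
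$$E\subset F_0\subset F,\qquad Q_0=F_0/E\subset Q .$$

Let $t$ be general, put $c_3(F_t)=2p'$, and let $d'$ be the multiplicity of $Q_t$. The $2p$ simple singular points of $E$ persist in $E_t$. They are singular points of $F_t$ outside the support of $Q_t$, so $p'\ge p$ by (R1). By (\ref{RR}),
\begin{equation}\label{chi0}
\chi(Q_0)=\chi(Q_t)=a+2d'+(p'-p)\ge a+2d' .
\end{equation}
In particular $Q_0\ne0$. As $Q$ is pure, $d'$ is 1 or 2.

Let $d'=2$. Since $\chi(Q)=a+4$, inequality (\ref{chi0}) gives $Q_0=Q$ and $F_0=F$, so $F_t\in\mathcal F$. Purity and local cyclicity are open conditions. So near $t=0$ the sheaf $\mathbf Q$ is a line bundle on a flat family of locally Cohen--Macaulay curves $C_t$ with $C_0=C$. These curves are again double lines as in (\ref{double}), and $Q_t\simeq\OO_{C_t}(1)$ by comparing Euler characteristics. Triviality of $F_t$ on the supporting line is also an open condition. Thus $E_t\in\DD$.

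Let $d'=1$. A subsheaf of $Q$ with nonzero image in $\OO_l(1)$ has multiplicity 2, so $Q_0\subset\OO_l(a+1)$. Now (\ref{chi0}) gives $Q_0=\OO_l(a+1)$, $F_0=G$ and $p'=p$. Hence $Q_t\simeq\OO_{l_t}(a+1)$ for a line $l_t$. The reflexive sheaf $F_t$ has $c_2=k-1$, satisfies $\Ext^2(F_t,F_t)=0$ by semicontinuity, and is locally free along $l_t$ because $p'=p$. Let $\DD'$ be the set of all stable sheaves of type $(k,n)$ whose hull and quotient have these properties. By (\ref{exp}), (\ref{count}) and Lemma \ref{rat},
$$\dim\DD'\le1+(8k-12)+3+2(a+2)=8k-4+2a\le\dim\DD,$$
where the last inequality uses $a\ge2$.

We have shown that the general point of every irreducible curve through $E$ lies in $\DD\cup\DD'$. Hence $\dim_E\MM(0,k,2n)=\dim\DD$, and the closure of each irreducible component of $\DD$ is a component of $\MM(0,k,2n)$. By (\ref{excess}) it is generically non-reduced.
\end{proof}

\begin{Cor}
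For $k\ge1$, the scheme $\MM(k)$ is generically reduced if and only if $k\le3$. For $n\le4$, the scheme $\MM(0,3,2n)$ is generically reduced if and only if $n\ge0$.
\end{Cor}

\begin{proof}
The only component of $\MM(1)$ and the three components of $\MM(2)$ are generically smooth \cite{LP}, \cite{JMT}. The rest follows from Theorems \ref{main} and \ref{nonred}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJO} C. Almeida, M. Jardim, L. Oliveira, \emph{The moduli space of torsion-free sheaves with quasi-maximal third Chern class}, arXiv:2609.32668.

\bibitem{AJT} C. Almeida, M. Jardim, A. S. Tikhomirov, \emph{Irreducible components of the moduli space of rank 2 sheaves of odd determinant on the projective space}, arXiv:1903.00292.

\bibitem{Chang} M.-C. Chang, \emph{Stable rank 2 reflexive sheaves on $\PP^3$ with small $c_2$ and applications}, Trans. Amer. Math. Soc. \textbf{284} (1984), 57--89.

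\bibitem{EL} G. Ellingsrud, M. Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. \textbf{37} (1999), 245--254.

\bibitem{ES} G. Ellingsrud, S. A. Str{\o}mme, \emph{Stable rank 2 vector bundles on $\PP^3$ with $c_1=0$ and $c_2=3$}, Math. Ann. \textbf{255} (1981), 123--135.

\bibitem{H1} R. Hartshorne, \emph{Stable vector bundles of rank 2 on $\PP^3$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem{H2} R. Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980), 121--176.

\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{Iv} A. N. Ivanov, \emph{New series of moduli components of rank 2 semistable sheaves on $\PP^3$ with singularities of mixed dimension}, arXiv:1903.00772.

\bibitem{IT} A. N. Ivanov, A. S. Tikhomirov, \emph{Semistable rank 2 sheaves with singularities of mixed dimension on $\PP^3$}, arXiv:1703.04851.

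\bibitem{JMT} M. Jardim, D. Markushevich, A. S. Tikhomirov, \emph{Two infinite series of moduli spaces of rank 2 sheaves on $\PP^3$}, arXiv:1604.01605.

\bibitem{JM} M. Jardim, A. Muniz, \emph{Rank-two reflexive sheaves on the projective space with second Chern class equal to four}, arXiv:2312.05509.

\bibitem{Kl} J. O. Kleppe, \emph{Moduli spaces of reflexive sheaves of rank 2}, Canad. J. Math. \textbf{62} (2010), 1131--1154.

\bibitem{La} A. Lavrov, \emph{A new non-reduced moduli component of rank 2 semistable sheaves on $\PP^3$}, arXiv:2012.05611.

\bibitem{LP} J. Le Potier, \emph{Syst\`emes coh\'erents et structures de niveau}, Ast\'erisque \textbf{214} (1993).

\bibitem{NS} N. V. Ngo, K. \v{S}ivic, \emph{On varieties of commuting nilpotent matrices}, Linear Algebra Appl. \textbf{452} (2014); arXiv:1308.4438.

\bibitem{No} S. Nollet, \emph{The Hilbert schemes of degree three curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997), 367--384.

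\bibitem{Sch} B. Schmidt, \emph{Rank two sheaves with maximal third Chern character in three-dimensional projective space}, arXiv:1811.11951.

\end{thebibliography}

\end{document}
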